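# A short proof of Manin's presentation of the Chow ring of $\overline L_{0,S}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin proved that the Chow ring of the moduli space $\overline L_{0,S}$ of painted stable rational curves is presented by boundary divisors and Keel's relations. We give a short elementary proof, over $\mathbb Z$ and over any ground field. It attaches one integer weight to each boundary stratum and computes the leading term of one product. The only geometric fact used to show that the relations are complete is that a point has degree one. Keel's theorem is obtained as a special case. The same argument gives the additive presentation of Kontsevich–Manin type and an integral basis of strata.

## 1. Introduction

### 1.1. The theorem

Let $S$ be a finite set of labels, each white or black, with $|S|\ge 3$ and at least two white labels. Fix a ground field. Let $X=\overline L_{0,S}$ be the moduli space of proper connected nodal curves of arithmetic genus zero, with smooth marked points labelled by $S$, such that:

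- a white point coincides with no other marked point;
- each component carries at least three special points, at least two of them white.

The special points are the marked points, counted by label, and the nodes, which count as white. If all labels are white, then $X=\overline M_{0,S}$.

An unordered partition $\sigma$ of a painted set into two parts is *stable* if each part has at least two elements, at least one of them white. A stable partition of $S$ defines the divisor $D_\sigma\subset X$ of curves with a node that separates the labels according to $\sigma$. We write $ij\,\sigma\,kl$ if $i,j$ lie in one part and $k,l$ in the other.

A quadruple $(i,j,k,l)$ of distinct elements is *allowed* if $ij|kl$ and $kj|il$ are both stable. Equivalently, $i$ and $k$ are white, or $j$ and $l$ are white.

Let $R$ be the quotient of $\mathbb Z[x_\sigma:\sigma\text{ a stable partition of }S]$ by the following relations, for all allowed $(i,j,k,l)$:

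$$\sum_{ij\,\sigma\,kl}x_\sigma=\sum_{kj\,\sigma\,il}x_\sigma, \tag{L}$$

$$x_\sigma x_{\sigma'}=0\quad\text{if } ij\,\sigma\,kl\text{ and }kj\,\sigma'\,il. \tag{Q}$$

**Theorem A** (Manin [Ma, Theorem 3.1.1]). *The assignment $x_\sigma\mapsto[D_\sigma]$ defines a ring isomorphism $\phi:R\to A^*(X)$.*

Manin's paper also gives an additive description. For a dual tree $\tau$, let $D_\tau$ be the closure of the locus of curves with that tree. The *flags* at a vertex $v$ are its tails and half-edges, and half-edges are white. A stable partition $\alpha$ of these flags defines a tree $\tau(\alpha)$ in which $v$ is replaced by an edge.

**Theorem B** ([Ma], [LM]). *The group $A^*(X)$ is generated by the classes $[D_\tau]$, subject only to the relations*

$$\sum_{pq\,\alpha\,rs}[D_{\tau(\alpha)}]=\sum_{rq\,\alpha\,ps}[D_{\tau(\alpha)}] \tag{KM}$$

*for all $\tau$, $v$ and allowed quadruples $(p,q,r,s)$ of flags at $v$. Over $\mathbb C$, the cycle map $A^*(X)\to H^*(X,\mathbb Z)$ is an isomorphism.*

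Both theorems follow for any commutative coefficient ring by tensoring.

### 1.2. Earlier proofs

When all labels are white, Theorem A is due to Keel [Ke], who used an iterated blow-up; see also [Ta] and [Si]. The additive presentation in that case is due to Kontsevich and Manin [KM1, KM2]. For general $S$, I know the following approaches.

- **Manin** [Ma] starts from Keel's theorem and repaints the labels one at a time. Each step needs a long induction on trees and a structure theorem proved in [LM]. As written in §3.16.2 of the preprint, the last step assumes that $2$ is invertible.
- **Ceyhan** [Ce] gives an additive presentation for all genus zero Hassett spaces.
- **Kannan, Karp and Li** [KKL] obtain an equivalent ring presentation. They identify $X$ with a wonderful compactification by tropical geometry [CHMR], and then apply the general theorem on Chow rings of such compactifications [DP, FY]. They note that the result also follows in principle from [Pe].
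- **Newman** [Ne] treats the larger class of simplicially stable spaces. His is the shortest proof I know that assumes neither Keel's theorem nor a generalization of it. It uses the localization sequence for higher Chow groups and a Chow–Künneth property.

### 1.3. What is new

The contribution of this paper is the proof. We filter $R$ by one integer weight on trees. On the associated graded group, each member $h_T$ of a set of ring generators sends a tree to a single tree or to zero (Lemma 2). This one computation shows that strata span $R$, reduces them to a smaller spanning set, and proves that this set stays independent in $A^*(X)$.

Injectivity of $\phi$ is the hard part of Theorem A, and its whole proof is §3. It takes place in the one ring $R$, with no induction on $S$. It uses no blow-ups, toric or tropical geometry, higher Chow groups, Künneth theorem, Gröbner bases or Betti numbers. The external inputs for Theorem A are the standard description of $X$ and its boundary (§2.2) and basic intersection theory [Fu].

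Several ingredients are known, and we prove what we need of them.

- The classes $h_T$ are the *simplicial generators* of [Yu2], [Si], [EHKR] and [BES].
- The expansion (6) is of the kind used for $\psi$-classes in [Ka] and [GGL].
- Triangular pairings are used to prove independence in [Yu1], [Ka], [BES] and [La].
- A particular basis of strata for $\overline M_{0,S}$ appears in [DK]; see also [Do].
- The verifications of (1) and (KM) below are as in [LM, §1].

## 2. Trees, and the surjection $\phi$

### 2.1. Trees as families of sets

Fix a white label $0$ and put $N=S\setminus\{0\}$. A *cluster* is a subset of $N$ with at least two elements, at least one of them white. The stable partitions of $S$ are the partitions $I\,|\,S\setminus I$ for clusters $I\ne N$. We write $x_I$ and $D_I$ accordingly.

Two sets *cross* if they meet and neither contains the other. A *tree* is a set $\tau$ of pairwise non-crossing clusters with $N\in\tau$. The *children* of $K\in\tau$ are the maximal sets among the proper subsets of $K$ that are singletons or members of $\tau$. They partition $K$ into at least two blocks.

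These are exactly the dual trees of the curves in $X$. To translate, root a dual tree at the tail $0$, and replace each vertex by the set of labels in $N$ whose path to $0$ passes through it. The flags at the vertex $K$ are then its children and one white flag pointing towards $0$. A child is a white flag exactly when it contains a white label.

Define

$$d_\tau(K)=\begin{cases}(\text{number of children of }K)-2,&K\in\tau,\\ 0,&K\notin\tau,\end{cases}\qquad\qquad x_\tau=\prod_{I\in\tau\setminus\{N\}}x_I .$$

We call the function $d_\tau$ on clusters the *type* of $\tau$.

### 2.2. Standard geometry

The space $X$ is Hassett's moduli space with weight $1$ on white labels and a small weight $\varepsilon$ on black labels. Indeed, a component with $a$ white and $b$ black special points satisfies $a+\varepsilon b>2$ exactly when $a\geq 2$ and $a+b\ge3$. We use the following foundational facts; see [Ha, Theorem 2.1 and §3.3] and [Ul, Theorem 1.1 and its proof].

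1. $X$ is a smooth projective variety.
2. At each curve, the parameters $t$ smoothing its nodes (locally $uv=t$) are part of a system of local coordinates on $X$. The equation $t=0$ defines the corresponding $D_I$.
3. The curves with dual tree $\tau$ form a locally closed subvariety $U_\tau$. It is the product of the moduli spaces of their smooth pointed components.

Thus $D_\tau=\overline{U_\tau}$ is the transverse intersection of the $D_I$ with $I\in\tau\setminus\{N\}$. Also, $D_I\cap D_J=\emptyset$ if $I$ and $J$ cross.

**Lemma 1.** *The map $\phi$ is well defined and surjective, and $\phi(x_\tau)=[D_\tau]$. If $d_\tau=0$, then $D_\tau$ is a point of degree one.*

*Proof.* In (Q), each part of $\sigma$ meets each part of $\sigma'$. The corresponding clusters therefore cross, and the divisors are disjoint.

For (L), consider the cross-ratio of the marked points

$$\lambda=\frac{(z_i-z_j)(z_k-z_l)}{(z_k-z_j)(z_i-z_l)}.$$

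Each of the four pairs contains a white label, so $\lambda$ is a unit on the locus of smooth curves. Near a general point of $D_I$, write the curve as $uv=t$ and use the coordinate $z=u$. Then $z_a=u_a$ for $a\notin I$ and $z_a=t/v_a$ for $a\in I$. Here $u_a$, $v_a$, $u_a-u_b$ and $v_a-v_b$ are units for $a\neq b$. Hence $z_a-z_b$ has order $1$ along $D_I$ if $a,b\in I$, and order $0$ otherwise. It follows that

$$\operatorname{div}\lambda=\sum_{ij\,\sigma\,kl}D_\sigma-\sum_{kj\,\sigma\,il}D_\sigma .$$

So $\phi$ is well defined, and $\phi(x_\tau)=[D_\tau]$ by transversality.

On each component of a curve in $U_\tau$, place two white special points at $0$ and $\infty$, and a third special point at $1$. The positions of the remaining points identify $U_\tau$ with a nonempty open subset of affine space of dimension $\sum_K d_\tau(K)$. This proves the last assertion. It also shows that $A_*(U_\tau)$ is generated by $[U_\tau]$ [Fu, §§1.8–1.9]. By the exact sequence $A_*(Z)\to A_*(Y)\to A_*(Y\setminus Z)\to0$ for closed $Z\subset Y$, the classes $[D_\tau]$ span $A^*(X)$. ∎

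## 3. Proof of Theorem A

### 3.1. New generators

We first record two consequences of the relations in $R$:

$$x_Ix_J=0\quad\text{if } I\text{ and }J\text{ cross}; \tag{1}$$

$$\psi:=\sum_{P\subseteq I\ne N}x_I\quad\text{is the same for all two-element clusters }P. \tag{2}$$

For (1), choose $i\in I\setminus J$, $j\in I\cap J$ and $k\in J\setminus I$. If $I\cap J$ contains a white label, take $j$ white. Otherwise both $i$ and $k$ can be taken white. In either case $(i,j,k,0)$ is allowed, and (Q) applies.

For (2), let $i$ be white. Relation (L) for $(j,i,k,0)$ says that $\{i,j\}$ and $\{i,k\}$ give the same sum. Two clusters $\{i,j\}$ and $\{i',j'\}$ with $i\ne i'$ white are compared through $\{i,i'\}$.

For every cluster $T$, define

$$h_T=\psi-\sum_{T\subseteq I\ne N}x_I=\sum_{I\supseteq P,\ I\not\supseteq T}x_I, \tag{3}$$

where $P$ is *any* two-element cluster contained in $T$. For $T\neq N$ we have $x_T=h_N-h_T-\sum_{T\subsetneq I\subsetneq N}x_I$. By descending induction on $|T|$, the $h_T$ generate the ring $R$.

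### 3.2. The weight

Define the *weight* of a tree by

$$w(\tau)=\sum_K d_\tau(K)\,|K|.$$

It is nonnegative and depends only on the type. Let $F_m\subseteq R$ be the span of the $x_\tau$ with $w(\tau)\le m$. Thus $F_m=0$ for $m<0$.

A cluster $J$ *splits* $K\in\tau$ if $J\neq K$ and $J$ is a union of $c\ge2$ children of $K$. Then $\tau+J:=\tau\cup\{J\}$ is a tree. Its type has value $c-2$ at $J$, has dropped by $c-1$ at $K$, and is otherwise unchanged. Hence

$$w(\tau+J)=w(\tau)-|K|-(c-2)\bigl(|K|-|J|\bigr). \tag{4}$$

When $c=2$, we call $\tau+J$ a *merge of $\tau$ at $K$*. A merge lowers the type by one at $K$ and changes it nowhere else. Merges at $K$ exist exactly when $d_\tau(K)>0$, since we can then join a white child to any other child.

**Lemma 2.** *Let $\tau$ be a tree and $T$ a cluster. Modulo $F_{w(\tau)-|T|-1}$,*

$$h_T\,x_\tau\equiv\begin{cases}x_{\tau'}&\text{if }d_\tau(T)>0,\text{ where }\tau'\text{ is any merge of }\tau\text{ at }T,\\ 0&\text{if }d_\tau(T)=0.\end{cases}$$

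*Consequently the $x_\tau$ span $R$, and for all $m$,*

$$h_TF_m\subseteq F_{m-|T|}. \tag{5}$$

*Proof.* Let $K$ be the smallest member of $\tau$ containing $T$. No child of $K$ contains $T$. So we can choose $P=\{i,j\}\subseteq T$ with $i$ white and with $i,j$ in different children of $K$.

Multiply (3) by $x_\tau$. By (1), we may discard every $I$ that crosses a member of $\tau$. A remaining $I$ meets $K$ and does not contain $T$, so $I\subsetneq K$. It meets two children of $K$, so it contains every child that it meets. Thus $I$ splits $K$, and

$$h_T\,x_\tau=\sum_{\substack{I\text{ splits }K\\ I\supseteq P,\ I\not\supseteq T}}x_{\tau+I}. \tag{6}$$

By (4), every term has weight at most $w(\tau)-|T|$. Equality holds exactly when $K=T$ and $I$ is the union of the two children containing $i$ and $j$. There is one such term if $d_\tau(T)>0$, and none otherwise. Every merge at $T$ arises from some choice of $P$.

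This proves the congruence, and (5) follows. The span of the $x_\tau$ contains $1=x_{\{N\}}$ and is stable under the ring generators $h_T$, so it is $R$. ∎

### 3.3. Trees of the same type

**Lemma 3.** *Let $\tau$ and $\tau'$ be trees of the same type, of weight $m$.*

*(a) If $\tau\ne\tau'$, they are merges, at the same $K$, of two trees $\rho,\rho'$ of the same type.*

*(b) $x_\tau\equiv x_{\tau'}$ modulo $F_{m-1}$.*

*Proof.* (a) Descending from $N$, we find $K\in\tau\cap\tau'$ whose partitions into children differ in the two trees. These partitions have the same number of blocks, so neither refines the other. Hence some child $J$ of $K$ in $\tau$ lies in no child of $K$ in $\tau'$.

Then $J$ is not a singleton and $J\notin\tau'$. So $d_\tau(J)=d_{\tau'}(J)=0$, and $J$ has exactly two children in $\tau$. Therefore $\tau$ is a merge of $\rho=\tau\setminus\{J\}$ at $K$. By symmetry, $\tau'$ is a merge of some $\rho'$ at $K$. The types of $\rho$ and $\rho'$ are both obtained from $d_\tau$ by adding one at $K$.

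(b) We use induction on $|\tau|$, and may assume $\tau\neq\tau'$. Take $\rho,\rho'$ as in (a). By induction, $x_\rho-x_{\rho'}\in F_{m+|K|-1}$. Lemma 2 and (5) give

$$x_\tau-x_{\tau'}\equiv h_K(x_\rho-x_{\rho'})\equiv0\pmod{F_{m-1}}.\qquad ∎$$

### 3.4. Injectivity

Choose one tree of each type that occurs, and let $\mathcal B$ be the set of chosen trees. By Lemma 2, Lemma 3(b) and induction on the weight, the $x_\tau$ with $\tau\in\mathcal B$ span $R$.

Let $y=\sum_{\rho\in\mathcal B}c_\rho x_\rho$, with integers $c_\rho$ not all zero. We show that $\phi(y)\ne0$. Among the trees with nonzero coefficient, choose $\tau$ of largest weight $m$, and put

$$h=\prod_K h_K^{\,d_\tau(K)}.$$

By (5), $h$ lowers the filtration by $m$. Apply its factors one at a time to each $x_\rho$ occurring in $y$. By (5) again, the lower-weight terms omitted in Lemma 2 all end in $F_{-1}=0$. There are three cases.

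- If $w(\rho)<m$, then $hx_\rho\in F_{-1}=0$.
- If $w(\rho)=m$ and $\rho\ne\tau$, the two types differ but have equal weight. So $d_\rho(K)<d_\tau(K)$ for some $K$. At some step the second case of Lemma 2 occurs, and $hx_\rho=0$.
- If $\rho=\tau$, every step is a merge. So $hx_\tau=x_\beta$ for a tree $\beta$ with $d_\beta=0$.

Thus $hy=c_\tau x_\beta$. By Lemma 1, $D_\beta$ is a point of degree one, so

$$\deg\bigl(\phi(h)\,\phi(y)\bigr)=c_\tau\ne0. \tag{7}$$

Hence $\phi$ is injective. It is surjective by Lemma 1, and Theorem A is proved. ∎

The proof also gives the following.

**Corollary 4.** *For any choice $\mathcal B$ of one tree of each type, the classes $[D_\tau]$ with $\tau\in\mathcal B$ form a $\mathbb Z$-basis of $A^*(X)$.*

**Example.** For $\overline M_{0,5}$ we have $N=\{1,2,3,4\}$. The four divisors $D_{\{a,b,c\}}$ have distinct types, of weight $3$. The six divisors $D_{\{a,b\}}$ share one type, of weight $4$. So the first four and any one of the other six form a basis of $A^1\cong\mathbb Z^5$.

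## 4. Proof of Theorem B

### 4.1. The relations hold

Choose a label on the branch of $\tau$ starting with each of the flags $p,q,r,s$, taking it white whenever the flag is white. These four labels form an allowed quadruple. Multiply its relation (L) by $x_\tau$.

By (1), we need only keep partitions that come from an edge of $\tau$, or from an edge inserted at a vertex of $\tau$. Unless the edge is inserted at $v$, it has at least three of the four labels on one side, so it does not occur in (L). Applying $\phi$ to the remaining terms gives (KM).

### 4.2. The relations are complete

Let $M$ be the free abelian group on trees modulo the relations (KM). It suffices to show that $\mathcal B$ spans $M$, because $\mathcal B$ maps to a basis of $A^*(X)$. So we need Lemma 3(b) in $M$.

Let $A,B,C$ be distinct children of a member $L$ of a tree $\pi$, with $A$ white. We say that $\pi+(A\cup B)$ and $\pi+(A\cup C)$ differ by a *flip*. Let $\sim$ be the equivalence relation generated by flips. It preserves types.

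Consider (KM) at $L$ for the flags $B$, $A$, $C$ and the flag towards $0$, in that order. It contains the two flipped trees on opposite sides. By (4), all its other terms have smaller weight. So equivalent trees are equal in $M$ modulo trees of smaller weight. It remains to show that trees of the same type are equivalent.

**(i)** *Any two merges of a tree at the same $K$ are equivalent.*

Write the added clusters as $A\cup B$ and $A'\cup B'$, with $A$ and $A'$ white children. If $A=A'$, at most one flip is needed. Otherwise pass through $A\cup A'$.

**(ii)** *If $\rho\sim\rho'$, then their merges at the same $K$ are equivalent.*

We may assume that $\rho=\pi+(A\cup B)$ and $\rho'=\pi+(A\cup C)$ differ by one flip at $L$. By (i), we are free to choose the two merges. Since $d_\rho(K)>0$, we have $K\in\pi$.

If $K\ne L$, then $K$ has the same children in $\rho$ and $\rho'$. In this case let $J$ be a cluster that is a union of two of them. If $K=L$, let $J=A\cup B\cup C$. In both cases $\rho+J$ and $\rho'+J$ are merges at $K$. They differ by a flip, because $A,B,C$ are children of a single member of $\pi+J$.

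By Lemma 3(a), (ii) and induction on $|\tau|$, trees of the same type are equivalent. By induction on the weight, $\mathcal B$ spans $M$.

### 4.3. Cohomology

Work over $\mathbb C$. The degree in (7) can be computed in cohomology, so the cycle map is injective.

For surjectivity we use the diagonal argument of Ellingsrud and Strømme [ES]. The variety $X\times X$ is stratified by the products $U_\tau\times U_\rho$, which are open subsets of affine spaces. As in Lemma 1, the class of the diagonal is therefore an integral combination $[\Delta]=\sum n_{\tau\rho}[D_\tau\times D_\rho]$. For every $\gamma\in H^*(X,\mathbb Z)$,

$$\gamma=\mathrm{pr}_{2*}\bigl(\mathrm{pr}_1^*\gamma\cup[\Delta]\bigr)=\sum n_{\tau\rho}\Bigl(\int_{D_\tau}\gamma\Bigr)[D_\rho].$$

So $\gamma$ is algebraic. This proves Theorem B. ∎
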